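\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K_\eps}

\title[Fractional bubble towers by splitting the nonlinearity]{Positive fractional bubble towers: a short proof by splitting the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alarc\'on, Del Pezzo and Quaas recently proved that, for \(\frac N{N-2s}<p<p_s^*\coloneqq\frac{N+2s}{N-2s}\) and small \(\eps>0\), the equation \((-\Delta)^su=u^p+u^{p_s^*+\eps}\) in \(\R^N\) has positive radial bubble towers of any prescribed height. We give a short proof of their theorem, including the scales, the remainder estimate, the decay and the regularity. We write the problem as a convolution equation on the line and cut the nonlinearity into one piece for each bubble. The only operator to be inverted is then the linearization at a single bubble, and one application of Schauder's fixed point theorem yields both the corrections and the scales. No energy functional is used. The proof also covers \(N=1\), \(0<s<\frac12\).
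\end{abstract}

\maketitle

\section{Introduction}

A critical equation is invariant under dilations, so a sum of concentric bubbles of very different sizes almost solves it. The usual way to turn such a tower into a solution of a nearby equation has three stages: one inverts the linearization at the whole tower uniformly in the scales, solves a projected nonlinear problem, and finds a critical point of a reduced energy. We show that, for the fractional equation with two powers, these stages can be replaced by one fixed point argument based on the linear theory of a single bubble.

\medskip

The problem is
\begin{equation}\label{eq:problem}
(-\Delta)^su=u^p+u^q,\quad u>0\quad\text{in }\R^N,\qquad \lim_{|x|\to\infty}u(x)=0,
\end{equation}
where \((-\Delta)^s\) is the Fourier multiplier with symbol \(|\zeta|^{2s}\) and
\begin{equation}\label{eq:range}
0<s<1,\qquad N>2s,\qquad \frac N{N-2s}<p<p_s^*\coloneqq\frac{N+2s}{N-2s},\qquad q=p_s^*+\eps .
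\end{equation}
We abbreviate
\[
m\coloneqq p_s^*,\qquad a\coloneqq\frac{N-2s}2,\qquad b\coloneqq m-p>0 .
\]
Then \(a(m+1)=N\), and the lower bound on \(p\) is equivalent to
\begin{equation}\label{eq:pb}
p-b>1 .
\end{equation}
The radial bubbles, which solve \((-\Delta)^sW_\mu=W_\mu^m\), are
\[
W_\mu(x)\coloneqq\alpha_{N,s}\Bigl(\frac{\mu}{\mu^2+|x|^2}\Bigr)^a,\quad\mu>0,
\qquad \alpha_{N,s}^{m-1}=4^s\frac{\Gamma(a+2s)}{\Gamma(a)} .
\]

\subsection*{Related results}
For \(s=1\), Bam\'on, Flores and del Pino \cite{BFP} showed that \eqref{eq:problem} has arbitrarily many radial solutions when \(\eps\) is small. Campos \cite{Campos} constructed towers for this equation by a reduction in Emden--Fowler variables, a method used by del Pino, Dolbeault and Musso \cite{DDM} for the Brezis--Nirenberg problem.

\medskip

The fractional theorem is due to Alarc\'on, Del Pezzo and Quaas \cite[Theorem~1.1]{ADQ}. Their proof follows the three stages above and is the only earlier one known to us. We take from \cite{ADQ} the statement, the change of variables, the kernel \(G\) and most of the notation. The logarithmic placement of the bubbles goes back to \cite{DDM,Campos}. Lyapunov--Schmidt reductions have since produced towers for the fractional Brezis--Nirenberg problem in a ball, in every dimension \(N>2s\) (Alarc\'on and Macancela \cite{AM}), and for a critical equation with a Hartree term (Musso and Rago \cite{MR}). Two devices used below have counterparts in \cite{MR}: the bubbles carry an amplitude close to \(1\), and the correction is required from the start to be small both in a norm and relative to the approximate solution.

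\medskip

Replacing one equation by a weakly coupled system, with an equation for each piece, is a known principle of gluing theory; see \cite[\S7.2]{DK} and \cite{HT}. For parabolic towers it appears as the inner--outer scheme \cite{DMW,SWZ,CWWY}, and in \cite{SWZ,CWWY} the corrections and the parameters are found together by Schauder's theorem. Our version cuts the source of an integral equation instead of the unknown, so it has no outer problem and no commutators. The convolution form of the critical equation on the line was used by Jin and Xiong \cite{JX}. The nondegeneracy of the bubble, and its proof on the sphere, are due to D\'avila, del Pino and Sire \cite{DPS}.

\subsection*{The scales}
Let \(U(t)\coloneqq\alpha_{N,s}(2\cosh(t/a))^{-a}\). With the numbering of \cite{ADQ}, put
\[
a_2\coloneqq\alpha_{N,s}\int_\R e^tU^m,\qquad
a_3\coloneqq\frac1{m+1}\int_\R U^{m+1},\qquad
a_5\coloneqq\frac1{p+1}\int_\R e^{-bt}U^{p+1}.
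\]
These numbers are positive and finite. Write the scales of a tower as \(\mu_1^a=\eps^{1/b}\Lambda_1\) and \((\mu_i/\mu_{i-1})^a=\eps\Lambda_i\), and set \(\Lambda_{n+1}\coloneqq0\). Each bubble will contribute one solvability condition. In the limit \(\eps\downarrow0\), these conditions are
\begin{equation}\label{eq:balance}
ba_5\Lambda_1^b-a_2\Lambda_2=a_3,\qquad a_2\Lambda_i-a_2\Lambda_{i+1}=a_3\quad(2\le i\le n).
\end{equation}

\subsection*{The main result}
H\"older spaces carry their global norms. We write \(C^\varkappa\) for \(C^{0,\varkappa}\) if \(\varkappa<1\) and for \(C^{1,\varkappa-1}\) if \(1<\varkappa<2\).

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range} and let \(n\ge1\). There is \(\eps_n=\eps_n(N,s,p)>0\) such that, for each \(0<\eps<\eps_n\), problem \eqref{eq:problem} has a bounded radial solution \(u_{\eps,n}\). It lies in \(C^{2s+\sigma}(\R^N)\) whenever \(0<\sigma<\min\{1,2-2s\}\) and \(2s+\sigma\ne1\), and the following statements hold with constants independent of \(\eps\).
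\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Scales.} There are \(\Lambda_\eps=(\Lambda_{1,\eps},\dots,\Lambda_{n,\eps})\to\Lambda^*\in(0,\infty)^n\) and scales \(\mu_{1,\eps}\gg\dots\gg\mu_{n,\eps}\), all tending to zero, given by
\[
\mu_{1,\eps}=\eps^{1/(ab)}\Lambda_{1,\eps}^{1/a},\qquad
\frac{\mu_{i,\eps}}{\mu_{i-1,\eps}}=(\eps\Lambda_{i,\eps})^{1/a}\quad(2\le i\le n).
\]
\item \emph{Tower decomposition.} The function \(\omega_{\eps,n}\coloneqq u_{\eps,n}-\sum_iW_{\mu_{i,\eps}}\) is continuous on \(\R^N\). For each pair of exponents with
\begin{equation}\label{eq:exponents}
0\le\gamma\le1,\qquad 0<\alpha<\min\Bigl\{1,\frac{m-\gamma}2\Bigr\},
\end{equation}
there is \(C>0\) such that, for \(x\ne0\),
\begin{equation}\label{eq:remainder}
|\omega_{\eps,n}(x)|\le C\eps^\alpha\sum_{i=1}^n\mu_{i,\eps}^{-a}
\min\biggl\{\Bigl(\frac{|x|}{\mu_{i,\eps}}\Bigr)^{-a(1-\gamma)},\Bigl(\frac{|x|}{\mu_{i,\eps}}\Bigr)^{-a(1+\gamma)}\biggr\}.
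\end{equation}
\item \emph{Fast decay.} With \(\mu_{1,\eps}^a=\eps^{1/b}\Lambda_{1,\eps}\),
\[
C^{-1}\mu_{1,\eps}^a|x|^{2s-N}\le u_{\eps,n}(x)\le C\mu_{1,\eps}^a|x|^{2s-N}\qquad(|x|\ge\mu_{1,\eps}).
\]
\item \emph{Limiting parameters.} The limit \(\Lambda^*\) is the solution of \eqref{eq:balance}, namely
\[
\Lambda_1^*=\Bigl(\frac{na_3}{ba_5}\Bigr)^{1/b},\qquad\Lambda_i^*=\frac{a_3(n-i+1)}{a_2}\quad(2\le i\le n).
\]
Hence \(\mu_{i,\eps}=(\Lambda_1^*\cdots\Lambda_i^*)^{1/a}\,\eps^{\frac1a(\frac1b+i-1)}(1+o(1))\) for \(1\le i\le n\).
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{ADQ}. There, \(N\ge2\), \(0<\gamma<\min\{1,m-1\}\) and \(\alpha>\frac12\), and the solution may depend on \((\gamma,\alpha)\). Here one solution satisfies all the estimates \eqref{eq:remainder}, and the case \(N=1\), left aside in \cite{ADQ}, needs no separate argument. We do not reprove the supplementary results of \cite{ADQ}, such as the energy expansion, the Pohozaev identity and the refined error terms at the origin and at infinity.
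\end{remark}

The endpoint \(\gamma=1\) in \eqref{eq:remainder} is a relative error bound, from which multiplicity follows; compare \cite[Corollaries~1.3 and~1.4]{ADQ}.

\begin{corollary}\label{cor}
If \(0<\varrho<\min\{1,\frac{m-1}2\}\), then \(|\omega_{\eps,n}|\le C\eps^\varrho\sum_iW_{\mu_{i,\eps}}\) in \(\R^N\). For each \(k\ge1\), the solutions \(u_{\eps,1},\dots,u_{\eps,k}\) are distinct once \(\eps\) is small enough.
\end{corollary}

\subsection*{Main contributions}
The proof is shorter than that of \cite{ADQ} for three reasons.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{The linear operator is fixed.} It depends neither on \(\eps\) nor on the scales. This removes the blow-up argument for uniform invertibility, the estimates of the Lagrange multipliers and the differentiation of the inverse in the parameters.
\item \emph{There is one error estimate and one fixed point.} The pointwise bound of Lemma~\ref{lem:error} controls the corrections. It also justifies the passage to the limit in the solvability conditions, by dominated convergence. We need no Lipschitz estimates for the nonlinear map, no reduced energy and no separate proof of positivity.
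\item \emph{Only an integral equation is solved.} We do not use the singular operator on the cylinder, its symbol, its energy space or its regularity theory. Of the kernel \(G\) we need only that it is positive, even, integrable and \(O(e^{-|z|})\) at infinity.
\end{enumerate}
No result of \cite{ADQ} is assumed. Besides textbook functional analysis, we quote three classical formulas for the Riesz kernel: the two in \eqref{eq:classical} and the eigenvalue formula \eqref{eq:eigen}.

\subsection*{Main difficulty and outline of the proof}
In the variable \(t=-a\log|x|\), the equation becomes \(v=G*f(\cdot,v)\), and the bubbles become translates \(U(\cdot-\xi_i)\). The difficulty is that the centers \(\xi_i\) move apart as \(\eps\downarrow0\), so the linearization at their sum has no limit in operator norm. We divide the line into the cells \(\Omega_i\) of points closest to \(\xi_i\) and solve instead
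\[
v_i=G*\bigl(\mathbf 1_{\Omega_i}f(\cdot,v_1+\dots+v_n)\bigr),\qquad1\le i\le n .
\]
The sum of the \(v_i\) solves the original equation. On \(\Omega_i\), the other components are bounded by a multiple of the \(i\)-th bubble and are of order \(\eps\) near its center. Once translated by \(\xi_i\), each equation is therefore a small perturbation of \(U=G*U^m\).

Section~\ref{sec:EF} sets up the convolution equation, and Section~\ref{sec:linear} inverts its linearization at \(U\). The system is introduced and estimated in Section~\ref{sec:nonlinear}, and its solvability conditions are computed in Section~\ref{sec:reduced}. Section~\ref{sec:proof} contains the fixed point argument. Appendix~\ref{app} proves the regularity of the solution.

\section{Emden--Fowler formulation and the critical profile}\label{sec:EF}

Outside the appendix, constants depend only on \(N,s,p,n\) and on the exponents appearing in the estimate. The symbol \(\asymp\) denotes two-sided bounds with such constants. The space \(C_b(\R)\) of bounded continuous functions carries the supremum norm.

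\subsection{The transformed equation}
Let \(W\coloneqq W_1\), and let
\[
\Phi(x)\coloneqq c_\Phi|x|^{-2a},\qquad c_\Phi\coloneqq\frac{\Gamma(a)}{4^s\pi^{N/2}\Gamma(s)},
\]
be the Riesz kernel. It is classical that
\begin{equation}\label{eq:classical}
\Phi*(-\Delta)^s\varphi=\varphi\quad\text{for }\varphi\in C_c^\infty(\R^N),\qquad\qquad\Phi*W^m=W;
\end{equation}
see \cite[Ch.~V, \S1]{Stein} and \cite[\S3]{Lieb}, respectively.

For \(x\ne0\) we always write \(t=-a\log|x|\). If \(x=e^{-t/a}e_1\) and \(y=e^{-\tau/a}\nu\) with \(\nu\in\Sph^{N-1}\), then
\[
|x-y|^{-2a}=e^{t+\tau}\Bigl(2\cosh\frac{t-\tau}a-2\nu_1\Bigr)^{-a},\qquad dy=\frac1ae^{-(m+1)\tau}\,d\tau\,d\nu .
\]
For \(N=1\), \(d\nu\) is the counting measure on \(\{\pm1\}\). It follows that
\begin{equation}\label{eq:transform}
H(x)=e^{mt}h(t)\quad\Longrightarrow\quad(\Phi*H)(x)=e^t\,(G*h)(t),
\end{equation}
provided \(h\ge0\) or \((G*|h|)(t)<\infty\), where \(G\) is the positive even function
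\[
G(z)\coloneqq\frac{c_\Phi}a\int_{\Sph^{N-1}}\Bigl(2\cosh\frac za-2\nu_1\Bigr)^{-a}d\nu .
\]
Thus a positive function \(u(x)=e^tv(t)\) satisfies \(u=\Phi*(u^p+u^q)\) in \(\R^N\setminus\{0\}\) exactly when
\begin{equation}\label{eq:v}
v=G*f(\cdot,v),\qquad f(t,v)\coloneqq e^{\eps t}v^q+e^{-bt}v^p .
\end{equation}
The bubbles are \(W_\mu(x)=e^tU(t-\xi)\) with \(\mu=e^{-\xi/a}\). From \eqref{eq:classical} and the formula for \(U\),
\begin{equation}\label{eq:U}
U=G*U^m,\qquad U'=-\tanh(t/a)\,U,\qquad U\asymp e^{-|t|},\qquad\lim_{|t|\to\infty}e^{|t|}U=\alpha_{N,s}.
\end{equation}

\begin{lemma}[The kernel]\label{lem:G}
The kernel \(G\) is integrable, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(0\le\gamma\le1\) and \(\lambda>\gamma\), then \(G*U^\lambda\le CU^\gamma\).
\item If \(\lambda>0\), then \(\{G*h:|h|\le U^\lambda\}\) is relatively compact in \(C_b(\R)\).
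\end{enumerate}
\end{lemma}

\begin{proof}
The definition gives \(G(z)\le Ce^{-|z|}\) for \(|z|\ge1\), and \(\int GU^m=U(0)\) shows that \(G\) is integrable on \([-1,1]\).

(i) If \(|t-\tau|\le1\), then \(U^\lambda(\tau)\le Ce^{-\gamma|t|}\). Otherwise \(G(t-\tau)\le Ce^{-\gamma|t|}e^{\gamma|\tau|}\). Hence
\[
(G*U^\lambda)(t)\le Ce^{-\gamma|t|}\Bigl(\|G\|_{L^1}+\int_\R e^{\gamma|\tau|}U^\lambda(\tau)\,d\tau\Bigr)\le CU^\gamma(t).
\]

(ii) By (i), these functions are uniformly bounded and tend to zero uniformly at infinity. They are equicontinuous because \(\|G(\cdot+z)-G\|_{L^1}\to0\) as \(z\to0\). The Arzel\`a--Ascoli theorem applies.
\end{proof}

\subsection{Nondegeneracy of the critical profile}
For \(\phi\in C_b(\R)\), put
\[
A\phi\coloneqq G*(mU^{m-1}\phi).
\]
The operator \(A\) is compact on \(C_b(\R)\) by Lemma~\ref{lem:G}(ii), and differentiating \(U=G*U^m\) gives \(AU'=U'\). The next lemma is the radial case of \cite[Theorem~1.1]{DPS}. We recall the argument, which rests on the following consequence of the Funk--Hecke theorem \cite[Corollary~4.3]{FL}. For \(N\ge1\) and \(0<a<N/2\), the operator on \(L^2(\Sph^N)\) with kernel \(|\zeta-\zeta'|^{-2a}\) acts on the spherical harmonics of degree \(l\ge0\) as multiplication by a number \(\lambda_l>0\), and
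\begin{equation}\label{eq:eigen}
\frac{\lambda_{l+1}}{\lambda_l}=\frac{l+a}{l+N-a}.
\end{equation}

\begin{lemma}[Radial nondegeneracy]\label{lem:nondeg}
If \(A\phi=\phi\) and \(\phi/U\) is bounded, then \(\phi\) is a multiple of \(U'\).
\end{lemma}

\begin{proof}
Let \(\Pi(x)\coloneqq(2x,1-|x|^2)/(1+|x|^2)\in\Sph^N\). Up to constant factors, the Jacobian of \(\Pi\) is \(W^{m+1}\), and \(|\Pi(x)-\Pi(y)|^{-2a}\) is \(\Phi(x-y)/(W(x)W(y))\). Hence a constant multiple \(T\) of the operator above satisfies
\[
(Tg)\circ\Pi=W^{-1}\,\Phi*\bigl(W^m\,(g\circ\Pi)\bigr)\qquad(g\in L^\infty(\Sph^N)).
\]
By \eqref{eq:classical}, \(T1=1\). By \eqref{eq:eigen}, the eigenvalues of \(T\) decrease strictly with the degree, and the one of degree \(1\) is \(a/(N-a)=1/m\).

Define \(g(\Pi(x))\coloneqq\phi(t)/U(t)\). By \eqref{eq:transform}, the equation \(A\phi=\phi\) reads \(Tg=g/m\). So \(g\) is linear, and by radial symmetry it is a multiple of the last coordinate. That coordinate is \(\tanh(t/a)=-U'/U\).
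\end{proof}

\subsection{Tower parameters}\label{subsec:tower}
We use as parameters the left-hand sides of \eqref{eq:balance}, divided by \(a_3\). That is, given \(\theta\in[\frac12,\frac32]^n\), we define \(\Lambda\in(0,\infty)^n\) by
\begin{equation}\label{eq:theta}
ba_5\Lambda_1^b=a_3(\theta_1+\dots+\theta_n),\qquad a_2\Lambda_i=a_3(\theta_i+\dots+\theta_n)\quad(2\le i\le n).
\end{equation}
Then \(\Lambda_i\asymp1\), and \(\theta=(1,\dots,1)\) corresponds to \(\Lambda^*\). The centers \(\xi_i\) and the amplitudes \(\kappa_i\) are defined by
\begin{equation}\label{eq:centers}
e^{-b\xi_1}=\eps\Lambda_1^b,\qquad e^{-(\xi_i-\xi_{i-1})}=\eps\Lambda_i\quad(i\ge2),\qquad\kappa_i^{q-1}e^{\eps\xi_i}=1 .
\end{equation}
For small \(\eps\) we have \(0<\xi_1<\dots<\xi_n\le C|\log\eps|\), and therefore
\begin{equation}\label{eq:kappa}
\kappa_i=1+O(\eps|\log\eps|).
\end{equation}
Let \(\chi_i\) be the indicator function of the interval
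\[
J_i\coloneqq\{t\in\R:|t|\le|t+\xi_i-\xi_j|\ \text{for all }j\}.
\]
The cells \(\Omega_i=\xi_i+J_i\) cover \(\R\) and meet only at their endpoints. For \(j\ne i\) and all \(t\),
\[
U(t)\,U(t+\xi_i-\xi_j)\le Ce^{-|\xi_i-\xi_j|}\le C\eps .
\]
On \(J_i\), the first factor is the larger one for every \(j\). Outside \(J_i\), it is the smaller one for some \(j\). Consequently,
\begin{equation}\label{eq:cell}
\sum_{j\ne i}U(\cdot+\xi_i-\xi_j)\le C\min\{U,\eps U^{-1}\}\quad\text{on }J_i,\qquad U^2\le C\eps\quad\text{on }\R\setminus J_i .
\end{equation}

\section{The linear problem for one bubble}\label{sec:linear}

We remove the kernel of \(I-A\) by adding an operator of rank one:
\[
L\phi\coloneqq\phi-A\phi+\ell(\phi)U',\qquad\ell(\phi)\coloneqq\int_\R mU^{m-1}U'\phi .
\]

\begin{proposition}\label{prop:linear}
The operator \(L\) is an isomorphism of \(C_b(\R)\). For \(h\in L^\infty(\R)\), the function \(\phi=Rh\coloneqq L^{-1}(G*h)\) has the following properties.
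\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(\int hU'=0\), then \(\phi=A\phi+G*h\).
\item If \(0\le\gamma\le1\), \(\lambda>\gamma\) and \(|h|\le U^\lambda\), then \(|\phi|\le CU^\gamma\).
\end{enumerate}
\end{proposition}

\begin{proof}
In Steps~1 and~2, \(\phi\in C_b(\R)\) is any solution of \(L\phi=G*h\).

\medskip
\noindent\emph{Step 1.} The solvability condition. Since \(G\) is even, Fubini's theorem gives \(\ell(G*h)=\int h\,AU'=\int hU'\) for every bounded \(h\). In particular, \(\ell(A\phi)=\ell(\phi)\). Applying \(\ell\) to the equation, we obtain
\[
\ell(\phi)\,\ell(U')=\int_\R hU',\qquad\text{where }\ell(U')>0 .
\]
So \(\int hU'=0\) implies \(\ell(\phi)=0\), and (a) follows.

\medskip
\noindent\emph{Step 2.} Decay. Let \(\gamma,\lambda,h\) be as in (b). Suppose that \(|\phi|\le KU^\beta\) for some \(\beta\in[0,\gamma]\), and put \(\beta'\coloneqq\min\{\gamma,\beta+\frac{m-1}2\}\). By Lemma~\ref{lem:G}(i),
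\[
|\phi|\le mK\,G*U^{\beta+m-1}+CKU+G*U^\lambda\le C(K+1)U^{\beta'}.
\]
Starting from \(\beta=0\), a fixed number of repetitions gives
\begin{equation}\label{eq:decay}
|\phi|\le C(\|\phi\|_\infty+1)U^\gamma .
\end{equation}

\medskip
\noindent\emph{Step 3.} Invertibility. Suppose that \(L\phi=0\). Step~1 gives \(\ell(\phi)=0\) and \(A\phi=\phi\), and \eqref{eq:decay} with \(\gamma=1\) shows that \(\phi/U\) is bounded. By Lemma~\ref{lem:nondeg}, \(\phi\) is a multiple of \(U'\), and \(\ell(\phi)=0\) forces \(\phi=0\). Since \(L-I\) is compact, \(L\) is an isomorphism by the Fredholm alternative. Thus \(\|Rh\|_\infty\le C\|h\|_\infty\), and (b) follows from \eqref{eq:decay}.
\end{proof}

\section{The split nonlinear problem}\label{sec:nonlinear}

Fix \(\delta\coloneqq\frac15\min\{1,m-1\}\). The unknowns range over the nonempty closed convex set
\[
\K\coloneqq\Bigl\{(\phi,\theta)\in C_b(\R)^n\times[\tfrac12,\tfrac32]^n:\ |\phi_i|\le\eps^\delta\min\{U,\sqrt\eps\}\ \text{for all }i\Bigr\}.
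\]
From now on \(\eps\) is small, with \(\eps^\delta\le\frac12\), and all estimates are uniform on \(\K\).

\subsection{One equation for each bubble}
Given \((\phi,\theta)\in\K\), put \(w_i\coloneqq U+\phi_i\), so that \(\frac12U\le w_i\le\frac32U\), and
\begin{equation}\label{eq:ansatz}
v\coloneqq\sum_{i=1}^n\kappa_iw_i(\cdot-\xi_i)>0.
\end{equation}
Seen from the \(i\)-th center, this function is \(v(\cdot+\xi_i)=\kappa_iV_i\), where
\[
V_i\coloneqq w_i+S_i,\qquad S_i\coloneqq\sum_{j\ne i}\frac{\kappa_j}{\kappa_i}\,w_j(\cdot+\xi_i-\xi_j).
\]
We assign to the \(i\)-th bubble the part of the nonlinearity that lies in its cell:
\[
F_i(t)\coloneqq\frac{\chi_i(t)}{\kappa_i}f\bigl(t+\xi_i,v(t+\xi_i)\bigr)
=\chi_i\bigl(e^{\eps t}V_i^q+\kappa_i^{p-1}e^{-b\xi_i}e^{-bt}V_i^p\bigr).
\]
Here the choice of \(\kappa_i\) in \eqref{eq:centers} has cancelled the factor \(e^{\eps\xi_i}\). Finally, let
\[
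h_i=h_i(\phi,\theta)\coloneqq F_i-U^m-mU^{m-1}\phi_i .
\]
These functions are bounded, by Lemma~\ref{lem:error} below.

\begin{lemma}[Splitting]\label{lem:split}
If \((\phi,\theta)\in\K\) satisfies
\begin{equation}\label{eq:system}
\phi_i=Rh_i,\qquad\int_\R h_iU'=0\qquad(1\le i\le n),
\end{equation}
then the function \(v\) in \eqref{eq:ansatz} solves \eqref{eq:v}.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:linear}(a) gives \(\phi_i=G*(F_i-U^m)\), that is, \(w_i=G*F_i\). Equivalently, \(\kappa_iw_i(\cdot-\xi_i)=G*(\mathbf 1_{\Omega_i}f(\cdot,v))\). Sum over \(i\).
\end{proof}

\subsection{The remainder estimate}
For fixed \(i\), write \(h_i=E_1+E_2+E_3+E_4\), where
\begin{equation}\label{eq:E}
\begin{aligned}
E_1&\coloneqq\chi_iV_i^m-w_i^m,&\qquad E_2&\coloneqq\chi_iV_i^m\bigl((e^tV_i)^\eps-1\bigr),\\
E_3&\coloneqq\chi_i\kappa_i^{p-1}e^{-b\xi_i}e^{-bt}V_i^p,&E_4&\coloneqq w_i^m-U^m-mU^{m-1}\phi_i .
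\end{aligned}
\end{equation}
These are the interaction, the change of exponent, the subcritical term and the quadratic remainder.

\begin{lemma}\label{lem:error}
Let \(M_\eps\coloneqq U^m\min\{1,\eps U^{-2}\}\). Then
\begin{equation}\label{eq:error}
|E_1|+|E_2|\le CM_\eps,\qquad|E_3|\le C\eps U^{p-b},\qquad|E_4|\le C\eps^{2\delta}M_\eps .
\end{equation}
In particular, \(|h_i|\le CU\), and for every pair \((\gamma,\alpha)\) in \eqref{eq:exponents},
\begin{equation}\label{eq:Rh}
|Rh_i|\le C\eps^\alpha U^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
On \(J_i\), \eqref{eq:cell} gives \(0\le S_i\le C\min\{U,\eps U^{-1}\}\). Hence \(V_i\asymp U\) there, and \(|E_1|\le CU^{m-1}S_i\le CM_\eps\). Outside \(J_i\), we have \(U^2\le C\eps\), so \(|E_1|\le CU^m\le CM_\eps\).

On \(J_i\) we also have \(e^tV_i\asymp e^{t-|t|}\). Thus \(z\coloneqq\eps\log(e^tV_i)\) satisfies \(z\le C\) and \(|z|\le C\eps(1+|t|)\le C\eps U^{-2}\). The bound on \(E_2\) follows from \(|e^z-1|\le C\min\{1,|z|\}\).

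For \(E_3\), use \(e^{-b\xi_i}\le C\eps\) and \(e^{-bt}\le CU^{-b}\). For \(E_4\), Taylor's formula and \(|\phi_i|\le U/2\) give
\[
|E_4|\le CU^{m-2}\phi_i^2\le C\eps^{2\delta}U^{m-2}\min\{U^2,\eps\}=C\eps^{2\delta}M_\eps .
\]
This proves \eqref{eq:error}. Since \(m>1\) and \(p-b>1\), it implies \(|h_i|\le CU\).

Finally, \(M_\eps\le\eps^\alpha U^{m-2\alpha}\) for \(0<\alpha<1\). So \(|h_i|\le C\eps^\alpha U^\lambda\) with \(\lambda\coloneqq\min\{m-2\alpha,p-b\}\). By \eqref{eq:pb} and \eqref{eq:exponents}, \(\lambda>\gamma\), and Proposition~\ref{prop:linear}(b) gives \eqref{eq:Rh}.
\end{proof}

\section{The reduced equations}\label{sec:reduced}

\begin{lemma}\label{lem:reduced}
As \(\eps\downarrow0\), uniformly on \(\K\),
\[
\frac1{a_3\eps}\int_\R h_iU'=\theta_i-1+o(1)\qquad(1\le i\le n).
\]
\end{lemma}

\begin{proof}
By compactness of \([\frac12,\frac32]^n\), it is enough to consider a sequence \(\eps\to0\) and points of \(\K\) whose parameters converge. In this proof, \(\theta\) and \(\Lambda\) denote the limits, and \(\Lambda_{n+1}=0\). By \eqref{eq:error} and \(|U'|\le U\),
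\[
\eps^{-1}|h_iU'|\le C\bigl(U^{m-1}+U^{p-b+1}\bigr)\in L^1(\R).
\]
We may therefore pass to the limit pointwise.

Fix \(t\). Then \(t\in J_i\) for small \(\eps\). Moreover, \(\kappa_j\to1\), and \(w_j/U\to1\) uniformly on \(\R\). By \eqref{eq:U} and \eqref{eq:centers}, the terms of \(S_i(t)\) with \(|j-i|\ge2\) are \(O(\eps^2)\), and the adjacent ones give
\[
\eps^{-1}S_i(t)\to\alpha_{N,s}\bigl(\Lambda_{i+1}e^t+\mathbf 1_{\{i\ge2\}}\Lambda_ie^{-t}\bigr),\qquad V_i(t)\to U(t).
\]
Also, \(e^{-b\xi_i}=O(\eps^{1+b})\) for \(i\ge2\). From \eqref{eq:E} and the last bound in \eqref{eq:error}, we conclude that
\begin{align*}
\eps^{-1}E_1&\to\alpha_{N,s}\,mU^{m-1}\bigl(\Lambda_{i+1}e^t+\mathbf 1_{\{i\ge2\}}\Lambda_ie^{-t}\bigr),&
\eps^{-1}E_2&\to U^m(t+\log U),\\
\eps^{-1}E_3&\to\mathbf 1_{\{i=1\}}\Lambda_1^be^{-bt}U^p,&
\eps^{-1}E_4&\to0 .
\end{align*}
Integration by parts and the evenness of \(U\) give
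\begin{gather*}
\alpha_{N,s}\int_\R e^{\pm t}\,mU^{m-1}U'=\mp a_2,\qquad\int_\R e^{-bt}U^pU'=ba_5,\\
\int_\R(t+\log U)U^mU'=\int_\R t\,U^mU'=-a_3 .
\end{gather*}
Hence
\[
\frac1\eps\int_\R h_iU'\to
\begin{cases}
ba_5\Lambda_1^b-a_2\Lambda_2-a_3,&i=1,\\
a_2\Lambda_i-a_2\Lambda_{i+1}-a_3,&i\ge2 .
\end{cases}
\]
By \eqref{eq:theta}, the limit equals \(a_3(\theta_i-1)\) in both cases.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define \(\mathcal T(\phi,\theta)\coloneqq(\tilde\phi,\tilde\theta)\) on \(\K\) by
\[
\tilde\phi_i\coloneqq Rh_i,\qquad\tilde\theta_i\coloneqq\theta_i-\frac1{a_3\eps}\int_\R h_iU' .
\]
The fixed points of \(\mathcal T\) are exactly the solutions of \eqref{eq:system}.

\medskip
\noindent\emph{Step 1.} Invariance of \(\K\). Since \(1+4\delta<m\) and \(\frac12+2\delta<1\), the pairs \((\gamma,\alpha)=(1,2\delta)\) and \((0,\frac12+2\delta)\) satisfy \eqref{eq:exponents}. Using both in \eqref{eq:Rh}, and then Lemma~\ref{lem:reduced}, we find
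\begin{equation}\label{eq:image}
|\tilde\phi_i|\le C\eps^{2\delta}\min\{U,\sqrt\eps\},\qquad\tilde\theta_i=1+o(1),
\end{equation}
uniformly on \(\K\). Thus \(\mathcal T(\K)\subset\K\) for all \(\eps\) below a threshold \(\eps_n\) that depends only on \(N,s,p,n\).

\medskip
\noindent\emph{Step 2.} Existence of a fixed point. Fix \(\eps<\eps_n\). Since \(|h_i|\le CU\), Lemma~\ref{lem:G}(ii) shows that all the functions \(G*h_i\) lie in one compact subset of \(C_b(\R)\). As \(L^{-1}\) is bounded, \(\mathcal T(\K)\) is relatively compact.

To check continuity, let \((\phi^k,\theta^k)\to(\phi,\theta)\) in \(\K\). The centers and the amplitudes converge, so \(h_i^k(t)\to h_i(t)\) for every \(t\notin\partial J_i\). By dominated convergence, \(\int h_i^kU'\to\int h_iU'\) and \(G*h_i^k\to G*h_i\) pointwise. The compactness just noted makes the latter convergence uniform. Hence \(\mathcal T\) is continuous.

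By Schauder's theorem, a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact. For each \(\eps<\eps_n\), choose a fixed point \((\phi,\theta)\) of \(\mathcal T\). Let \(\Lambda_\eps\) be given by \eqref{eq:theta}, and let \(\mu_i=\mu_{i,\eps}\coloneqq e^{-\xi_i/a}\). By \eqref{eq:image}, \(\theta\to(1,\dots,1)\), and so \(\Lambda_\eps\to\Lambda^*\). Together with \eqref{eq:centers}, this proves (i) and (iv).

\medskip
\noindent\emph{Step 3.} The solution in \(\R^N\). By Lemma~\ref{lem:split}, the function \(u(x)\coloneqq e^tv(t)\) satisfies
\begin{equation}\label{eq:u}
u=\Phi*(u^p+u^q),\qquad u\asymp\sum_{i=1}^nW_{\mu_i}
\end{equation}
in \(\R^N\setminus\{0\}\). Since \(2ap>N\), we have \(u^p+u^q\in L^1\cap L^\infty\). Its convolution with \(\Phi\in L^1+L^\infty\) is continuous on \(\R^N\). So \(u\) extends continuously to the origin, and \eqref{eq:u} holds everywhere. In particular, \(u\) is positive and bounded and vanishes at infinity.

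By Lemma~\ref{lem:reg}, \(u_{\eps,n}\coloneqq u\) solves \eqref{eq:problem} pointwise and lies in \(C^{1,\beta}(\R^N)\) for every \(0<\beta<\min\{1,2s\}\). This gives the stated regularity, because \(\sigma<\min\{1,2-2s\}\) means \(2s+\sigma<1+\min\{1,2s\}\).

\medskip
\noindent\emph{Step 4.} Decay and remainder. For \(|x|\ge\mu_1\), we have \(W_{\mu_i}(x)\asymp\mu_i^a|x|^{-2a}\) for every \(i\), and \(\mu_i\le\mu_1\). Thus \eqref{eq:u} gives (iii). Now let \((\gamma,\alpha)\) satisfy \eqref{eq:exponents}. Since \(\phi_i=Rh_i\), estimates \eqref{eq:kappa} and \eqref{eq:Rh} yield
\[
|\kappa_iw_i-U|\le|\kappa_i-1|U+\kappa_i|\phi_i|\le C\eps^\alpha U^\gamma .
\]
Therefore
\[
|\omega_{\eps,n}(x)|\le C\eps^\alpha\sum_{i=1}^ne^te^{-\gamma|t-\xi_i|}.
\]
This is \eqref{eq:remainder}, because \(e^{\xi_i}=\mu_i^{-a}\) and \(e^{t-\xi_i}=(|x|/\mu_i)^{-a}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
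Take \((\gamma,\alpha)=(1,\varrho)\) in \eqref{eq:remainder}. The \(i\)-th summand is then comparable to \(W_{\mu_{i,\eps}}(x)\), and the bound extends to \(x=0\) by continuity. By \eqref{eq:u}, \(u_{\eps,n}(0)\asymp\mu_{n,\eps}^{-a}\asymp\eps^{-(1/b+n-1)}\), and these rates differ for different \(n\).
\end{proof}

\appendix
\section{Regularity}\label{app}

The following is a standard property of Riesz potentials, proved here for completeness. Constants may now depend on \(u\).

\begin{lemma}\label{lem:reg}
Let \(u\ge0\) be bounded on \(\R^N\), with \(g\coloneqq u^p+u^q\in L^1(\R^N)\) and \(u=\Phi*g\). Then \(u\in C^{1,\beta}(\R^N)\) for every \(0<\beta<\min\{1,2s\}\), and \((-\Delta)^su=g\) at every point.
\end{lemma}

\begin{proof}
Let \(K\) be the Lipschitz constant of \(r\mapsto r^p+r^q\) on \([0,\|u\|_\infty]\). Choose a cutoff \(\chi\in C_c^\infty(B_1)\), equal to \(1\) near the origin, such that \(\Phi_0\coloneqq\chi\Phi\) satisfies \(K\|\Phi_0\|_{L^1}\le\frac12\). Then \(u=\Phi_0*g+u_1\), where \(u_1\coloneqq(\Phi-\Phi_0)*g\) has bounded derivatives of all orders because \(g\in L^1\). Hence
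\[
\|u(\cdot+z)-u\|_\infty\le\tfrac12\|u(\cdot+z)-u\|_\infty+C|z| .
\]
So \(u\) and \(g\) are Lipschitz, and \(\nabla u=\Phi_0*\nabla g+\nabla u_1\) with \(\nabla g\in L^\infty\). For \(|z|\le1\), integrating separately over \(|y|\le2|z|\) and \(|y|>2|z|\) gives
\[
\int_{\R^N}|\Phi_0(y+z)-\Phi_0(y)|\,dy\le C\int_0^{3|z|}r^{2s-1}\,dr+C|z|\int_{|z|}^2r^{2s-2}\,dr\le C|z|^\beta .
\]
Thus \(\nabla u\in C^{0,\beta}(\R^N)\).

Now choose \(\beta\) with \(1+\beta>2s\). Since \(|2u(x)-u(x+z)-u(x-z)|\le C\min\{1,|z|^{1+\beta}\}\), the integral
\[
(-\Delta)^su(x)=\frac{c_{N,s}}2\int_{\R^N}\frac{2u(x)-u(x+z)-u(x-z)}{|z|^{N+2s}}\,dz,
\]
with \(c_{N,s}\) the usual normalizing constant, converges absolutely and defines a bounded continuous function. For \(\varphi\in C_c^\infty(\R^N)\) we have \((-\Delta)^s\varphi\in L^1\), so Fubini's theorem and \eqref{eq:classical} give
\[
\int\varphi\,(-\Delta)^su=\int u\,(-\Delta)^s\varphi=\int g\;\Phi*(-\Delta)^s\varphi=\int g\varphi .
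\]
The continuous functions \((-\Delta)^su\) and \(g\) therefore coincide.
\end{proof}

\end{document}
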